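\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}

\title[A short proof of the truncated second main theorem for tori]{A short proof of the truncated second main theorem\\ for algebraic tori with moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
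Guo, Sun and Wang proved a second main theorem with truncation level one for entire curves in algebraic tori and hypersurfaces with small coefficients. Their proof rests on the GCD theorem of Levin and Wang and on the second main theorem of Dethloff and Tan. We give a proof that needs neither. It uses Jensen's formula, the lemma on the logarithmic derivative, and a dimension count over the field of small functions.
\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification.} Primary 30D35; Secondary 32H30.}

\maketitle

\section{Introduction}

Under Vojta's dictionary, the abc conjecture corresponds to a second main theorem in which intersection points are counted without multiplicity. For curves with Zariski dense image, the expected statement is the following (see \cite[Conjecture 23.4]{Vojta}).

\begin{conjecture}\label{conj}
Let $D$ be a normal crossing divisor and $A$ an ample divisor on a smooth complex projective variety $X$. Every holomorphic curve $f:\CC\to X$ with Zariski dense image satisfies, for each $\epsilon>0$,
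\[
T_{K_X+D,f}(r)\le_{\exc} N^{(1)}_f(D,r)+\epsilon T_{A,f}(r).
\]
\end{conjecture}

The subscript ``exc'' indicates that a set of radii $r$ of finite measure is excluded. Inequalities of this kind are due to Yamanoi \cite{Yam04} for abelian varieties, and to Noguchi, Winkelmann and Yamanoi \cite{NWY08} for semiabelian varieties. Guo, Sun and Wang \cite{GSW21} treated algebraic tori with a divisor that moves slowly with $z$. They applied their theorem to the Green--Griffiths--Lang conjecture and to exponential polynomials. The purpose of this note is to give an elementary proof of that theorem.

Let $\bu=(u_0,\dots,u_n)$ be a tuple of entire functions without zeros that defines a nonconstant curve in $\PP^n$, with characteristic function $T_\bu(r)$. We write $S(r)$ for any quantity that is $o(T_\bu(r))$ as $r\to\infty$ outside a set of finite measure. The field of small functions is
\begin{equation}\label{small}
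K_\bu:=\{a \text{ meromorphic on }\CC : T_a(r)=S(r)\}.
\end{equation}
Functions $w_1,\dots,w_n$ are \emph{multiplicatively independent modulo} a field $K$ if $w_1^{i_1}\cdots w_n^{i_n}\notin K$ for every nonzero $(i_1,\dots,i_n)\in\ZZ^n$.

\begin{theorem}[Guo--Sun--Wang]\label{main}
Let $G\in K_\bu[x_0,\dots,x_n]$ be a nonconstant homogeneous polynomial without repeated nonmonomial factors. Suppose that $u_1/u_0,\dots,u_n/u_0$ are multiplicatively independent modulo $K_\bu$, and let $\epsilon>0$. Then
\begin{equation}\label{first}
N_{G(\bu)}(0,r)-N^{(1)}_{G(\bu)}(0,r)\le_{\exc}\epsilon T_\bu(r).
\end{equation}
If in addition each of $x_0^{\deg G},\dots,x_n^{\deg G}$ has a nonzero coefficient in $G$, then
\begin{equation}\label{second}
N^{(1)}_{G(\bu)}(0,r)\ge_{\exc}(\deg G-\epsilon)T_\bu(r).
\end{equation}
When the $u_j$ have finite order and $G\in\CC[z][x_0,\dots,x_n]$, independence modulo $\CC$ suffices for both conclusions.
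\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{GSW21}, with two points of formulation made explicit.

(a) The hypothesis there is the independence of $u_0,\dots,u_n$, which implies ours. In the finite order clause it is printed for $u_1,\dots,u_n$ only. This is a misprint: the proof there uses all $n+1$ functions, and $\bu=(e^z,e^z,e^{iz})$ with $G=(x_2-x_0)^2+x_0(x_1-x_0)$ shows that $u_0$ cannot be ignored.

(b) The exceptional set in \eqref{small} is not displayed in \cite{GSW21}. It is implicit there, because the lemma on the logarithmic derivative is used to show that the small field is closed under differentiation and contains the logarithmic derivatives of the units. Theorem \ref{general} below covers every field of small functions that contains $\CC$ and has these two properties.
\end{remark}

The proof in \cite{GSW21} obtains \eqref{first} from the GCD theorem of Levin and Wang \cite{LW}, which in turn depends on a second main theorem for moving hyperplanes. It obtains \eqref{second} by adding the theorem of Dethloff and Tan \cite{DT} on moving hypersurfaces. It also needs a Borel lemma and a coprimality lemma from \cite{GSW20}. The later extensions \cite{GW,RW} likewise pass through GCD theorems.

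Our proof has two steps, and uses no second main theorem. Put $f=G(\bu)$. First, every monomial of $f$ is a linear combination of derivatives of $f$ with small coefficients. This one identity gives algebraic independence, the coprimality of $f$ and $f'$, a bound for the multiplicities of $f$, and the lower bound for $N_f(0,r)$. Second, linear algebra gives a polynomial in $\bu$ of some degree $M$ that vanishes to order $LM$ at nearly all multiple zeros of $f$, where $L$ is as large as we please. So there are few multiple zeros.

Both steps have predecessors. The elimination in the first step goes back to Borel \cite{Borel}. The idea of the second step is Yamanoi's: a locus of codimension two imposes so few conditions that an auxiliary divisor can have contact of much higher order than its degree. See \cite{Yam04} and \cite[Theorem 5.1]{NWY08}, the simplified case of linear curves in \cite{Yam15}, and the recent version in \cite{ZWang}, which allows additional small coordinates. This is the closest earlier argument. In the general case it is carried out with nonreduced subschemes of jet spaces. Comparing $f$ with $f'$ through a GCD estimate appears in \cite{CZ,GSW20}, and the dimension of the ideal of two coprime polynomials is used in \cite{Levin,LW}. What we add is to make Yamanoi's count over the differential field of small functions. There it becomes a few lines of linear algebra, and moving coefficients require no extra work.

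Section \ref{prelim} fixes notation. Section \ref{lemmas} contains three algebraic lemmas, from which the theorem is deduced in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

\subsection{Nevanlinna Theory}
The facts in this subsection can be found in \cite[Chapters 1--3]{Hayman}. For a nonzero meromorphic function $f$, let $v_z(f)$ be its order at $z$, and put $v_z^{\pm}(f)=\max\{0,\pm v_z(f)\}$. For $r\ge1$ put
\[
N_f(0,r)=\sum_{0<|z|\le r}v_z^+(f)\log\frac r{|z|}+v_0^+(f)\log r,
\qquad
m_f(\infty,r)=\int_0^{2\pi}\log^+|f(re^{i\theta})|\frac{d\theta}{2\pi}.
\]
Replacing $v_z^+(f)$ by $\min\{1,v_z^+(f)\}$ defines $N_f^{(1)}(0,r)$, and replacing it by $v_z^-(f)$ defines $N_f(\infty,r)$. The characteristic $T_f(r)=m_f(\infty,r)+N_f(\infty,r)$ is subadditive on sums and products, up to $O(1)$. If $f$ is transcendental, then $\log r=o(T_f(r))$. Jensen's formula reads
\begin{equation}\label{jensen}
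\int_0^{2\pi}\log|f(re^{i\theta})|\frac{d\theta}{2\pi}=N_f(0,r)-N_f(\infty,r)+O(1).
\end{equation}
It gives $N_f(0,r)\le T_{1/f}(r)=T_f(r)+O(1)$. The only other analytic result we need is the lemma on the logarithmic derivative.

\begin{lemma}\label{lld}
If $f$ is a nonzero meromorphic function on $\CC$ and $k\ge1$, then
\[
m_{f^{(k)}/f}(\infty,r)\le_{\exc}O(\log^+T_f(r)+\log r).
\]
\end{lemma}

Finally, with $\|\bu\|=\max_j|u_j|$, the characteristic of $\bu$ is
\[
T_\bu(r)=\int_0^{2\pi}\log\|\bu(re^{i\theta})\|\frac{d\theta}{2\pi}.
\]

\subsection{Basic Results}
Dividing $\bu$ by $u_0$ changes $T_\bu(r)$ by a constant and leaves the zeros of $G(\bu)$ unchanged. \emph{From now on we assume that $u_0=1$.} Then $T_{u_j}(r)\le T_\bu(r)$ for all $j$. Some $u_j$ is nonconstant and has no zeros, so it is transcendental. Hence $\log r=o(T_\bu(r))$.

For $\bi=(i_1,\dots,i_n)\in\ZZ^n$ write $\bu^\bi=u_1^{i_1}\cdots u_n^{i_n}$. Let $f=\sum a_\bi\bu^\bi$ be a polynomial in $u_1,\dots,u_n$ of degree at most $M$ with small coefficients. Then $|f|\le\|\bu\|^M\sum|a_\bi|$, and the poles of $f$ come from the $a_\bi$. Therefore
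\begin{equation}\label{height}
T_f(r)\le MT_\bu(r)+S(r).
\end{equation}

\begin{definition}
A field $K$ with $\CC\subset K\subset K_\bu$ is \emph{admissible} if it is closed under differentiation and contains $u_1'/u_1,\dots,u_n'/u_n$.
\end{definition}

\begin{lemma}\label{admissible}
The field $K_\bu$ is admissible. If the $u_j$ have finite order, then $\CC(z)$ is admissible.
\end{lemma}

\begin{proof}
For nonzero $a\in K_\bu$, Lemma \ref{lld} gives $T_{a'}(r)\le 2T_a(r)+m_{a'/a}(\infty,r)=S(r)$. The function $u_j'/u_j$ is entire, so it is small by the same lemma. Rational functions are small because $\log r=o(T_\bu(r))$. If $u_j$ has finite order, it is the exponential of a polynomial, so $u_j'/u_j\in\CC[z]$.
\end{proof}

\section{Main Lemmas}\label{lemmas}

In this section $K$ is an admissible field, and $u_1,\dots,u_n$ are multiplicatively independent modulo $K$. Let $R=K[u_1,\dots,u_n]$, a ring of meromorphic functions. Let $R_M$ be the $K$-span of the monomials of degree at most $M$. The logarithmic derivative of a nonzero term $a\bu^\bi$ with $a\in K$ lies in $K$. Hence each $R_M$ is closed under differentiation.

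\begin{lemma}\label{monomial}
Let $f=\sum_{\bi\in I}a_\bi\bu^\bi$, where $I\subset\ZZ_{\ge0}^n$ has $s\ge1$ elements and all $a_\bi\in K^*$. For each $\bi\in I$ there are $b_0,\dots,b_{s-1}\in K$ such that
\begin{equation}\label{identity}
\bu^\bi=b_0f+b_1f'+\dots+b_{s-1}f^{(s-1)}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. For $\bk\in I$, let $\lambda_\bk\in K$ be the logarithmic derivative of $a_\bk\bu^\bk$. The $\lambda_\bk$ are distinct. Indeed, two terms with the same logarithmic derivative have constant ratio, which independence forbids. Choose $\bj\in I\setminus\{\bi\}$. Then
\[
f_1:=f'-\lambda_\bj f=\sum_{\bk\in I\setminus\{\bj\}}(\lambda_\bk-\lambda_\bj)a_\bk\bu^\bk
\]
has $s-1$ nonzero terms, one of which involves $\bu^\bi$. By induction, $\bu^\bi$ lies in the $K$-span of $f_1,\dots,f_1^{(s-2)}$. This is contained in the $K$-span of $f,\dots,f^{(s-1)}$.
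\end{proof}

In particular, such an $f$ is never identically zero. Thus $u_1,\dots,u_n$ are algebraically independent over $K$. So $R$ is a polynomial ring, hence a unique factorization domain, and $\dim_KR_M=h(M):=\binom{M+n}{n}$.

\begin{lemma}\label{coprime}
Let $f\in R$ be nonzero, square-free, and divisible by none of $u_1,\dots,u_n$. Then $f$ and $f'$ are coprime in $R$.
\end{lemma}

\begin{proof}
Suppose that an irreducible $p$ divides both. Write $f=pq$, so that $p\nmid q$. From $f'=p'q+pq'$ we get $p\mid p'$. Hence the ideal $pR$ is closed under differentiation. It contains $f$, so by Lemma \ref{monomial} it contains a monomial. Then $p$ is an associate of some $u_j$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{auxiliary}
Let $f$ be as in Lemma \ref{coprime}, and let $L$ be a positive integer. There are an integer $M\ge1$ and a nonzero $g\in R_M$ such that
\[
g^{(k)}\in fR+f'R\qquad\text{for } 0\le k<LM.
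\]
\end{lemma}

\begin{proof}
Let $d=\deg f$ and $M\ge 2d$, and put $J=fR_{M-d}+f'R_{M-d}\subset R_M$. By Lemma \ref{coprime}, a relation $Af+Bf'=0$ with $A,B\in R_{M-d}$ forces $(A,B)=(-Cf',Cf)$ for some $C\in R_{M-2d}$. Therefore
\[
c:=\dim_K R_M/J\le h(M)-2h(M-d)+h(M-2d)=O(M^{n-2}),
\]
since $h$ is a polynomial of degree $n$.

Let $V_0=R_M$ and $V_k=\{g\in R_M: g,g',\dots,g^{(k-1)}\in J\}$. For $a\in K$ and $g\in V_k$, the Leibniz rule gives
\[
(ag)^{(k)}\equiv a\,g^{(k)}\pmod J.
\]
So if $V_k$ is a $K$-subspace, then $g\mapsto g^{(k)}$ induces a $K$-\emph{linear} map $V_k\to R_M/J$, whose kernel is $V_{k+1}$. By induction, every $V_k$ is a $K$-subspace and $\dim_KV_k\ge h(M)-kc$. In particular,
\[
\dim_KV_{LM}\ge \frac{M^n}{n!}-O(M^{n-1}),
\]
which is positive for large $M$. Any nonzero $g\in V_{LM}$ will do.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove the theorem over an arbitrary admissible field. Recall that $u_0=1$.

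\begin{theorem}\label{general}
Let $K$ be an admissible field, and suppose that $u_1,\dots,u_n$ are multiplicatively independent modulo $K$. Let $G\in K[x_0,\dots,x_n]$ be a nonconstant homogeneous polynomial without repeated nonmonomial factors. Then \eqref{first} holds for every $\epsilon>0$. If each $x_j^{\deg G}$ has a nonzero coefficient in $G$, then \eqref{second} holds as well.
\end{theorem}

\begin{proof}
Divide $G(\bu)\in R$ by its largest monomial factor, and call the quotient $f$. It has the same zeros as $G(\bu)$, with the same multiplicities, and it satisfies the hypotheses of Lemma \ref{coprime}. Let $s$ be the number of terms of $f$, and fix one identity \eqref{identity} for $f$. Choose an integer $L>s/\epsilon$, take $M$ and $g$ from Lemma \ref{auxiliary}, and write
\begin{equation}\label{membership}
g^{(k)}=A_kf+B_kf',\qquad A_k,B_k\in R,\quad 0\le k<LM.
\end{equation}
Let $\mathcal B\subset K$ be the finite set consisting of the nonzero $b_k$ in \eqref{identity} and the nonzero coefficients of all $A_k$ and $B_k$. Put $\rho(z)=\sum_{\beta\in\mathcal B}v_z^-(\beta)$. We claim that for every $z\in\CC$,
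\begin{equation}\label{local}
\max\{v_z(f)-1,\,0\}\le\frac{s}{LM}\,v_z^+(g)+s\rho(z).
\end{equation}

We may assume that $v_z(f)\ge2$. The left side of \eqref{identity} has order $0$ at $z$, while each term on the right has order at least $v_z(f)-(s-1)-\rho(z)$. Hence
\[
v_z(f)\le s-1+\rho(z).
\]
If $\rho(z)\ge1$, this is at most $s\rho(z)$, and \eqref{local} follows. If $\rho(z)=0$, then $v_z(f)<s$ and all $A_k,B_k$ are holomorphic at $z$. Since $f(z)=f'(z)=0$, equation \eqref{membership} gives $v_z(g)\ge LM$. So \eqref{local} holds in this case too.

Now sum \eqref{local} with the weights that define the counting functions, and apply \eqref{height} to $g$. We obtain
\[
N_f(0,r)-N_f^{(1)}(0,r)
\le\frac{s}{LM}N_g(0,r)+s\sum_{\beta\in\mathcal B}N_\beta(\infty,r)
\le\frac sL\,T_\bu(r)+S(r).
\]
As $s/L<\epsilon$, this proves \eqref{first}.

For the second assertion, put $F=G(\bu)$ and $d=\deg G$. Each of $u_0^d,\dots,u_n^d$ is a monomial of $F$. By Lemma \ref{monomial}, $u_j^d/F$ is a $K$-linear combination of quotients $F^{(k)}/F$. Lemma \ref{lld} and \eqref{height} then give $m_{u_j^d/F}(\infty,r)=S(r)$. Integrate the inequality
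\[
d\log\|\bu\|\le\log|F|+\sum_{j=0}^n\log^+\left|\frac{u_j^d}{F}\right|
\]
over the circle $|z|=r$. By \eqref{jensen},
\[
d\,T_\bu(r)\le N_F(0,r)+S(r).
\]
Together with \eqref{first} for $\epsilon/2$, this proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{admissible}, we may take $K=K_\bu$ in Theorem \ref{general}. This gives the first two assertions. In the finite order case we take $K=\CC(z)$. A monomial $\bu^\bi$ has no zeros or poles, so it is rational only if it is constant. Thus independence modulo $\CC$ implies independence modulo $\CC(z)$. Finally, $G$ has no repeated nonmonomial factor over $\CC(z)$, because it has none over the larger field $K_\bu$.
\end{proof}

\end{document}
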